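\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Assm}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\om}{\underline{\omega}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{On $p$-adic Klingen--Eisenstein series and theta series of level $p$}
\author{Claude}
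\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ocherer and Kikuta expressed two kinds of $p$-adic limits of Siegel--Eisenstein series by theta series of level dividing $p$. We extend their theorem to the Klingen--Eisenstein series of ordinary Siegel modular forms of any degree $r$; theirs is the case $r=0$. For regular $p$, trivial character and limit weight $k\ge r+2$, the extension holds if and only if certain standard $L$-values are nonzero. In particular it holds for all $k\ge 2r+2$.
\end{abstract}

\section{Introduction and main results}
Serre \cite{Se} observed that a $p$-adic limit of Eisenstein series of level one can be a classical modular form of level $p$. For Siegel modular forms this happens even when the limit weight lies far below the range in which Eisenstein series converge. We first fix the notation needed to describe what is known.

Let $p$ be an odd prime, $h=(p-1)/2$, and ${\boldsymbol X}=\Z_p\times\Z/(p-1)\Z$. For $j\in\{0,1\}$ and $k\ge1$ with $k+jh$ even, we put
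\[{\boldsymbol k}_j=(k,\,k+jh)\in{\boldsymbol X}.\]
Throughout, $k_m$ is a sequence of positive even integers which tends to $\infty$ in $\mathbb R$ and to ${\boldsymbol k}_j$ in ${\boldsymbol X}$. Let $\cS$ be the finite set of classes of positive definite half-integral matrices $S$ of size $2k$ such that the level of $S$ divides $p$ and $\det(2S)$ is $p^j$ times a square. We write $\theta_S^{(n)}$ for the theta series of degree $n$, and $E_\kappa^{(n)}$ for the Siegel--Eisenstein series of weight $\kappa$ for the Siegel modular group $\Gamma_n$.

In general degree, the following is known about $\lim E^{(n)}_{k_m}$.
\begin{itemize}\setlength{\itemsep}{-3pt}
\item Nagaoka \cite{Na} (for $k=1$, $j=1$) and Katsurada--Nagaoka \cite{KN} (for $k=2$, $j=0$) identified it with a genus theta series. For large $n$ this needs a hypothesis such as the regularity of $p$.
\item B\"ocherer--Kikuta \cite[Theorem 1.1]{BK1} proved, for all $n$ and all regular $p>2k+1$, that it is a linear combination of the theta series of the genera in $\cS$.
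\item In \cite{BK2} they removed the regularity for $n\le 2k+1$.
\item B\"ocherer--Gunji--Kikuta \cite{BGK} identified it with an Eisenstein series of level $p$ for $n\le 2k-1$ and every odd $p$.
\end{itemize}

All these results concern the Eisenstein series attached to a constant function. In this paper we replace the constant by a modular form of arbitrary degree $r$. For $n\ge r$ and even $\kappa>n+r+1$, let
\[M_\kappa(\Gamma_r)\longrightarrow M_\kappa(\Gamma_n),\qquad f\longmapsto[f]^n\]
be the Klingen lift. This linear map sends the Klingen--Eisenstein series of degree $r$ of a cusp form of degree $t\le r$ to the one of degree $n$. For $r=0$ we have $[1]^n=E_\kappa^{(n)}$. We fix an isomorphism $\C\cong\C_p$. A form of level one is called \emph{ordinary} if it is a sum of eigenforms of $T(p)$ whose eigenvalues are $p$-adic units. Constants are ordinary.

For simplicity we state the main theorem for regular primes. The condition that is really used is Assumption \ref{assm}.

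\begin{Thm}\label{thm:main}
Let $p$ be an odd regular prime and $r\ge0$. Consider the following statement.
\begin{itemize}
\item[{\rm(T)}] For every $p$-adically convergent sequence of ordinary forms $f_m\in M_{k_m}(\Gamma_r)$ there are constants $x_S$, depending only on $\lim f_m$, such that
\begin{equation}\label{eq:main}
\lim_{m\to\infty}[f_m]^n=\sum_{S\in\cS}x_S\,\theta_S^{(n)}\qquad\text{for all }n\ge r.
\end{equation}
\end{itemize}
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item If $r=0$, then {\rm(T)} holds for all $k$ and $j$. For $f_m=1$ the limit is a rational linear combination of genus theta series.
\item Let $j=0$ and $k\ge r+2$. Then {\rm(T)} holds if and only if the standard $L$-values satisfy
\begin{equation}\label{eq:L}
L(k-t,g,\St)\ne0
\end{equation}
for all ordinary Hecke eigenforms $g\in S_k(\Gamma_t)$ with $1\le t\le r$. In particular, {\rm(T)} holds whenever $k\ge 2r+2$.
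\item Let $j=1$. For given $p$ and $r$, {\rm(T)} holds for all but finitely many $k$.
\end{enumerate}
\end{Thm}

\begin{Rem}
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item Part (1) is the theorem of \cite{BK1} without the condition $p>2k+1$. It needs only a small change in the argument of \cite{BK2}, and serves as the first step. The substance of the paper is the case $r\ge1$.
\item Let $p$ be any odd prime. Wherever the theorem asserts (T), we prove (\ref{eq:main}) for all $n$ with $n+r\le2k+1$. If $p\ge5$ does not divide the Bernoulli number $B_{p-3}$, the range is $n+r\le 2k+3$. There are infinitely many such primes by Bachmann \cite{Ba}; see also \cite{Qu}.
\item For $j=0$, every ordinary form of weight $k$ gives rise to a convergent sequence $f_m$ (Section \ref{sec:nec}). For example, let $p=11$ and let $f_m$ be the level one eigenform of weight $12+10\cdot11^m$ in the Hida family of $\Delta$. Then, in every degree, $[f_m]^n$ converges to a linear combination of theta series in $24$ variables.
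\item Condition (\ref{eq:L}) can fail. We will see that (T) is false for $j=0$ and $(p,r,k)=(17,10,14)$.
\item We have not been able to remove Assumption \ref{assm} for irregular $p$ and large $n$. We also do not determine the exceptional set in (3).
\end{enumerate}
\end{Rem}

The proof gives congruences whose modulus does not depend on the degree. For $n>2k$ they say that $[f]^n$ is congruent to a singular modular form.

\begin{Cor}\label{cor}
Let $p$ be regular, and let $(r,k,j)$ be a case in which Theorem \ref{thm:main} asserts {\rm(T)}. There is a constant $C$ with the following property. Let $\kappa>k$, $\kappa\equiv k+jh\bmod{p-1}$ and $b=v_p(\kappa-k)\ge C$. Then for every ordinary $f\in M_\kappa(\Gamma_r)$ with $p$-integral Fourier coefficients there are constants $x_S$ such that
\[v_p\Bigl([f]^n-\sum_{S\in\cS}x_S\theta_S^{(n)}\Bigr)\ge b+1-C\qquad\text{for all }n\text{ with }r\le n<\kappa-r-1.\]
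For $r=0$ we can take $C=0$.
\end{Cor}

Finally, we comment on the method. We restrict $E^{(r+n)}_{k_m}$ to the diagonal, as B\"ocherer \cite{Bo1,Bo4} did to solve the basis problem. The $L$-values (\ref{eq:L}) come from that work. Such restrictions are also the usual source of $p$-adic families of Klingen--Eisenstein series \cite{SU,EW}. The restriction gives $[f_m]^n$ only up to a factor which could tend to $0$. Our main point is Proposition \ref{prop:rank}, which decides when this happens without computing a zeta integral at $p$.

\section{Preliminaries}
\subsection{Siegel modular forms and theta series}
Let $\Lambda_n$ be the set of half-integral symmetric matrices of size $n$, and $\Lambda_n^+$ the subset of positive definite ones. We put $A[B]={}^tBAB$ and $\chi_p=(\frac{*}{p})$. For a Fourier series $F=\sum_{0\le T\in\Lambda_n}a_F(T)q^T$ we put
\[v_p(F)=\inf_Tv_p(a_F(T)),\qquad v_p^{(t)}(F)=\inf_{\rank T=t}v_p(a_F(T)).\]
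Limits of Fourier series always refer to $v_p$. The spaces $M_\kappa(\Gamma_n)$ and $M_\kappa(\Gamma_0^{(n)}(p),\chi_p^j)$ are spanned by forms with integral coefficients. We write $S_\kappa(\Gamma_n)$ for the cusp forms, with $S_\kappa(\Gamma_n)=M_\kappa(\Gamma_n)=\C$ for $n=0$, and $\Phi$ for the Siegel operator.

For $S\in\Lambda^+_{2k}$, let $A(S,T)$ be the number of integral matrices $X$ with $S[X]=T$, and put $\epsilon(S)=A(S,S)$. Then $\theta_S^{(n)}=\sum_TA(S,T)q^T$. For $S\in\cS$ it lies in $M_k(\Gamma_0^{(n)}(p),\chi_p^j)$. The series $\theta_S^{(2k)}$ $(S\in\cS)$ are linearly independent.

\subsection{Siegel--Eisenstein series}
Let $T\in\Lambda_n$ have rank $t$ and nondegenerate part $T'\in\Lambda_t$. For even $t$, let $\eta_T$ be the primitive character of $\Q(\sqrt{(-1)^{t/2}\det T'})$ and $\mathfrak f_T$ its conductor. \emph{For odd $t$, all factors containing $\eta_T$ are to be omitted.}

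For a prime $\ell$, the Siegel series is
\[b_\ell(T,X)=\sum_{R\in{\rm Sym}_n(\Q_\ell/\Z_\ell)}e^{2\pi i\,{\rm tr}(TR)}X^{\nu(R)},\]
where $\ell^{\nu(R)}$ is the product of the denominators of the elementary divisors of $R$. It equals $(1-X)\prod_{1\le i\le n/2}(1-\ell^{2i}X^2)$ times
\begin{equation}\label{eq:g}
g_\ell(T,X)=\frac{F_\ell(T,\ell^{n-t}X)}{(1-\eta_T(\ell)\ell^{n-t/2}X)\prod_{t/2<i\le n/2}(1-\ell^{2n+1-2i}X^2)}.
\end{equation}
Here $F_\ell(T,X)\in1+X\Z[X]$ depends only on the $\Z_\ell$-class of $T'$, and it is $1$ for almost all $\ell$ (see \cite[Section 2.1]{BGK}). For even $t$ one has
\begin{equation}\label{eq:Fint}
F_\ell(T,\ell^{-t/2}X)\in\Z[X].
\end{equation}
See \cite{ACIKY}; this can also be read off from \cite[Theorem 2.2]{BK1}.

For even $\kappa>(n+3)/2$, the series $E_\kappa^{(n)}$, defined by Hecke summation if necessary, is a holomorphic modular form \cite{Sh}. Its coefficient at $T\ge0$ is
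\begin{equation}\label{eq:coef}
a_\kappa(T)=\beta_\kappa(T)\prod_\ell F_\ell(T,\ell^{\kappa-t-1}),\qquad
\beta_\kappa(T)=\frac{2^{[(t+1)/2]}\,L(1+\frac t2-\kappa,\eta_T)}{\zeta(1-\kappa)\prod_{1\le i\le t/2}\zeta(1+2i-2\kappa)}
\end{equation}
(see \cite[Proposition 3.9]{Ta}). For $T\in\Lambda_{2k}^+$ the primitive coefficients are defined by
\begin{equation}\label{eq:prim}
a_\kappa(T)=\sum_{S\in\Lambda^+_{2k}/{\rm GL}_{2k}(\Z)}\frac{A(S,T)}{\epsilon(S)}\,a_\kappa(S)^*,
\end{equation}
which is a finite sum.

\begin{Thm}[{\cite{Bo2}, \cite[Theorem 2.2]{BK1}}]\label{thm:prim}
For $S\in\Lambda_{2k}^+$ and even $\kappa>2k+1$,
\[a_\kappa(S)^*=\beta_\kappa(S)\Bigl(\frac{\det 2S}{\mathfrak f_S}\Bigr)^{\kappa-k-\frac12}\prod_{\ell\mid\det2S}(1-\eta_S(\ell)\ell^{k-\kappa})\,B_\ell(S,\ell^{-\kappa}).\]
Here $B_\ell(S,X)\in\Z[X]$ depends only on the genus of $S$. For odd $\ell$ its degree is one less than the corank of $S$ modulo $\ell$.
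\end{Thm}

\subsection{The pullback formula}
For a form $G$ of degree $r+n$, let $\iota G$ be its restriction to block diagonal matrices with blocks of sizes $r$ and $n$. We regard $\iota G$ as an element of a tensor product. Its Fourier coefficients are
\[\iota G(T_1,T_2)=\sum_{R\in\Z^{r,n}}a_G\smat{T_1}{R/2}{{}^tR/2}{T_2}.\]
The \emph{rank} of a tensor $K$ is the rank of the matrix $(K(T_1,T_2))$. Its \emph{row} at $T_1$ is $\sum_{T_2}K(T_1,T_2)q^{T_2}$. Note that $\iota\theta_S^{(r+n)}=\theta_S^{(r)}\otimes\theta_S^{(n)}$.

\begin{Thm}[Garrett \cite{Ga}, B\"ocherer \cite{Bo1,Bo3}]\label{thm:pull}
Let $\kappa$ be even.
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item If $n\ge r$ and $\kappa>n+r+1$, then $\iota E_\kappa^{(r+n)}=\sum_f\lambda(f)\,f\otimes[f]^n$. Here $f$ runs over a suitable basis of Hecke eigenforms of $M_\kappa(\Gamma_r)$. The basis and the constants $\lambda(f)$ do not depend on $n$.
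\item Let $r\ge1$ and $\kappa\ge r+2$. Let $\mathcal N$ be the orthogonal complement of $S_\kappa(\Gamma_r)$ in $M_\kappa(\Gamma_r)$. Then
\[\iota E_\kappa^{(2r)}=\sum_g\lambda(g)\,g\otimes g+K',\qquad K'\in\mathcal N\otimes\mathcal N.\]
Here $g$ runs over an orthogonal basis of Hecke eigenforms of $S_\kappa(\Gamma_r)$ with real coefficients, and $\lambda(g)$ is a nonzero multiple of $L(\kappa-r,g,\St)$.
\end{enumerate}
\end{Thm}

For $g$ of degree $t$, the Euler product $L(s,g,\St)$ converges absolutely for ${\rm Re}(s)>t+1$. Hence (\ref{eq:L}) holds if $k\ge2r+2$.

\subsection{Congruences and ordinary forms}
\begin{Thm}[{\cite{BK0}, \cite[Theorem 2.4]{BK1}}]\label{thm:wt}
Let $F\in M_\kappa(\Gamma_0^{(n)}(p))$ have rational coefficients, and let $t<n$ and $l\ge1$. If $v_p^{(t)}(F)$ is finite and $v_p^{(t+1)}(F)\ge v_p^{(t)}(F)+l$, then $2\kappa\equiv t\bmod{(p-1)p^{l-1}}$.
\end{Thm}

Let $U$ be the operator $\sum a(T)q^T\mapsto\sum a(pT)q^T$. It acts on the forms of level $p$ and does not decrease $v_p$. Hence the projector $e=\lim_NU^{N!}$ is defined on them, and $U$ preserves $v_p$ on the image of $e$.

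On $M_\kappa(\Gamma_r)$ we have the formulas of Maass and Zharkovskaya (see \cite[Chapter IV]{Fr}):
\begin{align}
a_{T(p)G}(T)&=\sum_{i=0}^rp^{(r-i)(\kappa-\frac{r+i+1}2)}\sum_Da_G(p^{-1}T[{}^tD]),\label{eq:maass}\\
\Phi\circ T(p)&=(1+p^{\kappa-r})\,T(p)\circ\Phi.\label{eq:zh}
\end{align}
Here $D$ runs, modulo ${\rm GL}_r(\Z)$ on the left, over the integral matrices with $pD^{-1}$ integral and $|\det D|=p^i$. For $\kappa>r$ we put $e_\kappa=\lim_NT(p)^{N!}$. This is the projector onto the space $M_\kappa^\ord(\Gamma_r)$ of ordinary forms. We put
\[d_r(\kappa)=\dim M_\kappa^\ord(\Gamma_r),\qquad s_r(\kappa)=\dim e_\kappa S_\kappa(\Gamma_r).\]
By (\ref{eq:zh}),
\begin{equation}\label{eq:dim}
d_r(\kappa)\le s_0(\kappa)+\dots+s_r(\kappa).
\end{equation}
Equality holds for large even $\kappa$, because $\Phi$ is then surjective.

\begin{Lem}\label{lem:e}
Let $\kappa>r$ be even and $G\in M_\kappa(\Gamma_r)$.
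\begin{enumerate}\setlength{\itemsep}{-3pt}
\item For $F\in M_l(\Gamma_0^{(r)}(p),\chi_p^j)$ of any weight $l$,
\[v_p(e_\kappa G-eF)\ge\min\{v_p(G-F),\ v_p(G)+\kappa-r\}.\]
\item The map $e$ is injective on $M^\ord_\kappa(\Gamma_r)$ and vanishes on $\ker e_\kappa$.
\end{enumerate}
\end{Lem}
\begin{proof}
By (\ref{eq:maass}), $T(p)\equiv U\bmod p^{\kappa-r}$. The same then holds for all powers of these operators, which gives (1). Taking $F=G$ gives the injectivity in (2).

By (\ref{eq:maass}), the operator $V=U\circ T(p)$ replaces $a(T)$ by a fixed integral combination of the $a(T[{}^tD])$. So $V$ commutes with $U$, and $V\equiv U^2\bmod p$. Therefore
\[v_p(eT(p)G)=v_p(UeT(p)G)=v_p(VeG)=v_p(eG).\]
If $T(p)^{N!}G\to0$, this forces $eG=0$.
\end{proof}

\section{Proof of the main theorem}
In this section $p$ is any odd prime. We prove everything in Theorem \ref{thm:main} except the necessity of (\ref{eq:L}). Let $L_p$ be the Kubota--Leopoldt $L$-function and $\omega$ the Teichm\"uller character. The following variant of \cite[Assumption 3.1]{BK1}, with $N=n+r$, is all that we need in order to prove (\ref{eq:main}) in degree $n$.

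\begin{Assm}[in degree $N$]\label{assm}
We have $L_p(1+2i,\omega^{-2i})\ne0$ for $1\le i\le N/2-k$.
\end{Assm}

It holds for every $N$ if $p$ is regular, and it is empty for $N\le2k+1$. For $p\ge5$ we have $L_p(3,\omega^{-2})\equiv B_{p-3}/3\bmod p$, so it holds for $N\le 2k+3$ if $p\nmid B_{p-3}$.

\subsection{$p$-Adic limit of the Siegel--Eisenstein series}\label{sub:siegel}
Let $\cI$ be the ring of functions $s\mapsto P((1+p)^s-1)$ on $\Z_p$ with $P\in\Z_p[[X]]$. Let $\psi$ be an even character with values in $\Z_p$ whose conductor is not divisible by $p^2$. By \cite[Chapter 7]{Wa},
\[L_p(s,\psi)\in\cI\quad(\psi\ne1),\qquad ((1+p)^{1-s}-1)L_p(s,1)\in\cI^\times.\]
We fix an even class $\alpha$ modulo $p-1$ and interpolate (\ref{eq:coef}) as in \cite[Section 3]{BGK}. With $\langle \ell\rangle=\ell/\omega(\ell)$, we put
\[\ta(s,T)=\frac{2^{[(t+1)/2]}\,L_p(1+\frac t2-s,\eta_T\omega^{\alpha-t/2})\prod_{\ell\ne p}F_\ell(T,\omega(\ell)^\alpha\langle \ell\rangle^s\ell^{-t-1})}{L_p(1-s,\omega^\alpha)\prod_{1\le i\le t/2}L_p(1+2i-2s,\omega^{2\alpha-2i})}.\]
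Let $Z_N(s)$ be the product of those factors of the denominator for $t=N$ whose character is nontrivial. For regular $p$ it is a unit of $\cI$.

\begin{Lem}\label{lem:w}
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item We have $Z_N(s)\,\ta(s,T)\in\cI$ for all $0\le T\in\Lambda_N$.
\item Let $N$ be even, $\kappa\equiv\alpha\bmod{p-1}$ and $\kappa\ge N/2+2$. There is a function $w:\Lambda_N\to1+p^{\kappa-N/2-1}\Z_p$ such that
\[a_\kappa(T)=w(T)\,\ta(\kappa,T)\qquad(T\ge0).\]
For each $l$, $w(T)\bmod p^l$ depends only on the ${\rm GL}_N(\Z/p^l\Z)$-class of $T\bmod p^l$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We have $\ta(s,0)=1$, so let $t\ge1$. The factors of the denominator with trivial character have reciprocals in $\cI$. If the character in the numerator is trivial, then so is that of the factor $i=t/2$. The quotient of these two $L$-functions is a unit times $(1+p)^{s-t/2}+1$.

(2) By the definition of $b_p$, the coefficient of $X^l$ in $g_p(T,X)$ depends only on the class of $T\bmod p^l$. For nonsingular $T$, (\ref{eq:g}) and (\ref{eq:Fint}) give $g_p(T,p^{-N/2}Y)\in1+Y\Z[[Y]]$. This extends to singular $T$, since nonsingular matrices are $p$-adically dense. So the series converges $p$-adically at $Y=p^{\kappa-N/2-1}$, and
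\[w(T)=g_p(T,p^{\kappa-N-1})/g_p(0,p^{\kappa-N-1})\]
has the stated congruence properties. By (\ref{eq:g}),
\[w(T)=\frac{(1-p^{\kappa-1})\prod_{1\le i\le t/2}(1-p^{2\kappa-2i-1})}{1-\eta_T(p)p^{\kappa-t/2-1}}\,F_p(T,p^{\kappa-t-1}).\]
These are exactly the factors at $p$ by which (\ref{eq:coef}) differs from $\ta(\kappa,T)$.
\end{proof}

The next proposition gives Theorem \ref{thm:main} (1). Its proof follows \cite{BK1,BK2}, except that we use the full modulus in Theorem \ref{thm:wt}.

\begin{Prop}\label{prop:siegel}
Let $\alpha=k+jh$. There are nonzero rational numbers $c(S)$ $(S\in\cS)$, depending only on the genus of $S$, such that
\[\lim_{m\to\infty}E^{(N)}_{k_m}=\sum_T\ta(k,T)q^T=\sum_{S\in\cS}\frac{c(S)}{\epsilon(S)}\theta_S^{(N)}=:\Theta^{(N)}\]
whenever Assumption \ref{assm} holds in degree $N$.
\end{Prop}
\begin{proof}
At $s=k$, the first factor of the denominator of $\ta$ and the factors with $i<k$ are nonzero rational numbers. The factor $i=k$ has trivial character and a pole. Hence the assumption gives $Z_N(k)\ne0$, and the first equality follows from Lemma \ref{lem:w}. If $t>2k$, this pole is not cancelled by the numerator, so $\ta(k,T)=0$. It remains to prove the second equality for $N=2k$.

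We compute $c(S)=\lim a_{k_m}(S)^*$ for $S\in\Lambda^+_{2k}$ from Theorem \ref{thm:prim}. The limit of $\beta_{k_m}(S)$ is a nonzero rational number if $\det 2S$ is $p^j$ times a square, and is $0$ otherwise. Let $\sigma$ be the corank of $S$ modulo $p$. For large $m$, the power of $\det 2S/\mathfrak f_S$ and the factor at $\ell=p$ together have valuation
\[(v_p(\det2S)-\sigma)\,k_m+\text{constant}.\]
The factors at $\ell\ne p$ are $p$-integral. If $\det 2S$ is $p^j$ times a square, they tend to $0$, because $\ell^{k-k_m}\to\chi_p^j(\ell)=\eta_S(\ell)$. So $c(S)\neq0$ exactly when $\det2S=p^\sigma$ with $\sigma\equiv j\bmod2$, that is, when $S\in\cS$. The formula also shows that $c(S)$ is rational and depends only on the genus.

By (\ref{eq:prim}), $G=\lim E^{(2k)}_{k_m}-\Theta^{(2k)}$ has no coefficients of rank $2k$. Suppose that $G\ne0$, and let $t<2k$ be the largest rank of a nonzero coefficient. Let $\vartheta$ be the theta series of the root lattice $A_{p-1}$. It has weight $h$, level $p$ and character $\chi_p$. Also $\vartheta\equiv1\bmod p$, since $A_{p-1}$ has an automorphism of order $p$ without nonzero fixed vectors. Hence the forms
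\[G_m=E^{(2k)}_{k_m}-\Theta^{(2k)}\vartheta^{(k_m-k)/h}\in M_{k_m}(\Gamma_0^{(2k)}(p))\]
tend to $G$. Thus $v_p^{(t)}(G_m)$ is eventually constant and $v_p^{(t+1)}(G_m)\to\infty$. By Theorem \ref{thm:wt}, $2k_m\to t$ in $\Z_p$. This contradicts $t<2k$.
\end{proof}

\subsection{Reduction to a rank condition}\label{sub:red}
We put
\begin{equation}\label{eq:Q}
Q^{(n)}=(e\otimes1)\,\iota\Theta^{(r+n)}=\sum_{S\in\cS}\frac{c(S)}{\epsilon(S)}\,e\theta_S^{(r)}\otimes\theta_S^{(n)},\qquad
Q_m^{(n)}=(e_{k_m}\otimes1)\,\iota E_{k_m}^{(r+n)}.
\end{equation}
Suppose that Assumption \ref{assm} holds in degree $n+r$. Then Proposition \ref{prop:siegel} and Lemma \ref{lem:e} (1) give
\begin{equation}\label{eq:Qlim}
\lim_{m\to\infty}Q_m^{(n)}=Q^{(n)}.
\end{equation}

\begin{Prop}\label{prop:crit}
If $\rank Q^{(r)}\ge d_r(k_m)$ for all large $m$, then the assertion of {\rm(T)} holds for every $n$ such that Assumption \ref{assm} holds in degree $n+r$.
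\end{Prop}
\begin{proof}
Let $d=\rank Q^{(r)}$. Choose $T_1,\dots,T_d$ at which the rows of $Q^{(r)}$ are linearly independent, and fix a nonzero $d\times d$ minor of these rows. Let $P_i^{(n)}$ be the row of $Q^{(n)}$ at $T_i$. By (\ref{eq:Q}), it is a linear combination of the $\theta_S^{(n)}$ whose coefficients do not depend on $n$.

Let $P_{m,i}$ be the row of $Q_m^{(r)}$ at $T_i$. By Theorem \ref{thm:pull} (1), $P_{m,i}$ is ordinary, and $[P_{m,i}]^n$ is the row of $Q^{(n)}_m$ at $T_i$. By (\ref{eq:Qlim}),
\[P_{m,i}\to P_i^{(r)},\qquad[P_{m,i}]^n\to P_i^{(n)}.\]
For large $m$ the $P_{m,i}$ are therefore linearly independent. By hypothesis they form a basis of $M^\ord_{k_m}(\Gamma_r)$. Write $f_m=\sum_iy_{m,i}P_{m,i}$. Cramer's rule for the fixed minor shows that $y_{m,i}$ converges to a limit $y_i$ which depends only on $\lim f_m$. Hence $[f_m]^n\to\sum_iy_iP_i^{(n)}$.
\end{proof}

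\subsection{The number of ordinary forms}
The following is a form of the control theorem of Hida \cite{Hi} and Pilloni \cite{Pi}, and the method is theirs. We include a proof because we need level one, noncuspidal forms and an explicit bound on $k$.

\begin{Prop}\label{prop:control}
Let $k\ge r+2$ be even, and let $\kappa\ge k$.
\begin{enumerate}\setlength{\itemsep}{-3pt}
\item The numbers $d_r(\kappa)$ with $\kappa\equiv k\bmod{p-1}$ are bounded.
\item There is $\mu$ such that $d_r(\kappa)\le d_r(k)$ whenever $\kappa\equiv k\bmod{(p-1)p^\mu}$.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume $r\ge1$. Let $X$ be the moduli stack over $\Z_p$ of principally polarized abelian varieties of dimension $r$, with the cusp added if $r=1$. Let $\om$ be the Hodge line bundle and $X_l=X\otimes\Z/p^l\Z$. Let $H$ be the Hasse invariant and $Y_l\subset X_l$ the ordinary locus $H\ne0$. The Hecke operator in weight $k$ is
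\[T(p)F(A)=p^{-r(r+1)/2}\sum_C\pi_C^*F(A/C),\]
where $C$ runs over the Lagrangian subgroups of $A[p]$ and $\pi_C:A\to A/C$ is the projection.

We recall its description on the ordinary locus (\cite[Chapter VII, \S4]{FC}, \cite{Kz}). The subgroups $C$ with \'etale quotient of order $p^i$ fall into packets, each obtained by extracting $p$-th roots of $i(i+1)/2$ Serre--Tate coordinates. The sum over a packet is thus divisible by $p^{k(r-i)+i(i+1)/2}$, as in (\ref{eq:maass}). So $T(p)$ is integral on the ordinary locus and acts on $H^0(Y_l,\om^k)$. Modulo $p$ only the term $i=r$ remains. This term acts as $U$ on Fourier expansions, and on rational sections it is
\begin{equation}\label{eq:cartier}
F\longmapsto\mathcal C(H^{k-r-1}F).
\end{equation}
Here $\mathcal C$ is the Cartier operator of the canonical bundle $\om^{r+1}$, extended by $\mathcal C(G^pF)=G\,\mathcal C(F)$.

\medskip\noindent
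\emph{Claim.} If $F\in H^0(Y_l,\om^k)$, then $T(p)^NF\in H^0(X_l,\om^k)$ for large $N$.

\medskip
To prove the claim we may add a level $4$ structure, so that $X$ is a smooth quasi-projective scheme. Let $\cL$ be the module of rational sections of $\om^k$ on $X$ which are regular at the generic points of $X_1$. Let $\cL'\subset\cL$ consist of those which are also regular at the generic points of the divisor $H=0$ of $X_1$. We have just seen that $T(p)\cL\subset\cL$.

We show that $T(p)\cL'\subset\cL'$. Suppose that $F\in\cL'$ and that a polar divisor of $T(p)F$ passes through a generic point $\xi$ of $H=0$. This divisor is horizontal. Since the Hecke correspondence is proper, a polar divisor of $F$ passes through a point $\xi'$ isogenous to $\xi$. Both points have $p$-rank $r-1$, by \cite{NO}. An abelian variety $A$ of $p$-rank $r-1$ over an algebraically closed field has only finitely many subgroup schemes in $A[p]$. Hence the closures of $\xi$ and $\xi'$ have the same dimension. So $\xi'$ is a generic point of $H=0$, which contradicts $F\in\cL'$.

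Suppose now that $H^aF$ is regular modulo $p$ at the generic points of $H=0$, with $a\ge1$. Then so is
\[H^{a-1}\mathcal C(H^{k-r-1}F)=\mathcal C(H^{p(a-1)+k-r-1}F),\]
because $k-r-1\ge1$. By (\ref{eq:cartier}), every $F\in\cL$ is therefore carried into $\cL'+p\cL$ by a power of $T(p)$. By iteration it is carried into $\cL'+p^l\cL$. We apply this to $H^0(Y_l,\om^k)\subset\cL/p^l\cL$. For large $N$, the section $T(p)^NF$ is then regular outside a subset of codimension $2$ in $X_l$. As $X_l$ is Cohen--Macaulay, the claim follows.

\medskip
Let $\kappa\equiv k\bmod{(p-1)p^{l-1}}$. Let $W$ be the module of ordinary forms of weight $\kappa$ with coefficients in $\Z_p$. Its reduction $\overline W$ modulo $p$ has dimension $d_r(\kappa)$, and $U$ is bijective on $\overline W$. The power $H^{p^{l-1}}$ lifts canonically to $X_l$, with Fourier expansion $1$. Dividing by a power of this lift, we map $W$ to $H^0(Y_l,\om^k)$. By the claim, every element of $\overline W$ is then the reduction of the Fourier expansion of an element of $H^0(X_l,\om^k)$.

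By the Koecher principle, $H^0(X_l,\om^k)$ can be computed on a smooth proper compactification $\overline X$ \cite[Chapter V, \S1]{FC}. So it is finite, and $l=1$ gives (1). Let $p^\mu$ annihilate the torsion of $H^1(\overline X,\om^k)$, and take $l=\mu+1$. For $F\in H^0(X_l,\om^k)$, the section $p^\mu F$ lifts to a form $G$ of weight $k$ over $\Z_p$, and $p^{-\mu}G\equiv F\bmod p$. Thus $\overline W$ consists of reductions of integral forms of weight $k$. On these, $T(p)\equiv U\bmod p$, and (2) follows.
\end{proof}

\subsection{The rank of the limit kernel}
In this subsection $j=0$ and $k\ge r+2$. Then $E_k^{(2r)}$ is a modular form of level one, and Assumption \ref{assm} is empty in degree $2r$. We compare
\[K=\iota E_k^{(2r)}\qquad\text{and}\qquad\tK=\iota\Theta^{(2r)}.\]

\begin{Prop}\label{prop:rank}
The tensors $(e\otimes e)K$ and $(e\otimes e)\tK$ have the same rank.
\end{Prop}
\begin{proof}
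By Lemma \ref{lem:w} and Proposition \ref{prop:siegel}, the coefficients of $\Theta^{(2r)}$ are $\ta(k,T)$ and those of $E_k^{(2r)}$ are $w(T)\ta(k,T)$, with $w\equiv1\bmod p$. We fix $l\ge1$ and consider
\[T=\begin{pmatrix}p^{N_1}T_1&R/2\\{}^tR/2&p^{N_2}T_2\end{pmatrix}\qquad(T_1,T_2\in\Lambda_r,\ N_1\ge2l,\ N_2\ge l).\]
Then $w(T)\bmod p^l$ depends only on $R\bmod p^l$, up to right multiplication by ${\rm GL}_r(\Z/p^l\Z)$. In other words, it depends only on the lattice $R\Z^r+p^l\Z^r$. Let $D\Z^r$ run over the lattices between $p^l\Z^r$ and $\Z^r$. By M\"obius inversion on this finite ordered set, there are integers $\gamma_D$ with
\[w(T)\equiv1+p\sum_{D:\ R\in D\Z^{r,r}}\gamma_D\pmod{p^l}.\]

Suppose that $R=DR'$ with $R'$ integral. Replacing $(T_1,R)$ by $(T_1[{}^tD^{-1}],R')$ keeps $T$ half-integral, and does not change its class under ${\rm GL}_{2r}(\Z[1/p])$. Since $\ta(k,T)$ has no factor at $p$, it is unchanged. Summing over $R$, we obtain
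\begin{align*}
K(p^{N_1}T_1,p^{N_2}T_2)\equiv{}&\tK(p^{N_1}T_1,p^{N_2}T_2)\\
&+p\sum_D\gamma_D\,\tK(p^{N_1}T_1[{}^tD^{-1}],p^{N_2}T_2)\pmod{p^{l+\nu}},
\end{align*}
where $\nu=v_p(\Theta^{(2r)})$.

Let $\phi$ be a finite $\Z_p$-linear combination of the functionals $F\mapsto a_F(T_2)$, and put
\[x=(e\otimes\phi e)K,\qquad y_0=(1\otimes\phi e)\tK,\qquad y=ey_0.\]
In the congruence we let $N_2\to\infty$ through factorials, apply $\phi$, and then let $N_1\to\infty$ through factorials. Before the last step, each $\gamma_D$ multiplies a Fourier coefficient of $U^{N_1-2l}y_0$. Since $U^N(y_0-y)\to0$, we get
\[v_p(x-y)\ge\min\{v_p(y)+1,\ l+\nu\}.\]
As $l$ is arbitrary, $v_p(x-y)\ge v_p(y)+1$. So $x=0$ if and only if $y=0$. Thus the columns of the two coefficient matrices satisfy the same linear relations.
\end{proof}

\begin{Lem}\label{lem:rho}
The rank $\rho_r$ of $(e\otimes e)K$ is at most $s_0(k)+\dots+s_r(k)$. Equality holds if and only if the condition in Theorem \ref{thm:main} {\rm(2)} is satisfied.
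\end{Lem}
\begin{proof}
We have $\rho_0=1$. Let $r\ge1$, and use the notation of Theorem \ref{thm:pull} (2). The operator $\Phi$ is injective on $\mathcal N$ and commutes with $e$. By (\ref{eq:zh}) it preserves ordinary forms. So Lemma \ref{lem:e} (2) shows that $\Phi$ is injective on $e\mathcal N$. As $\Phi$ kills $eS_k(\Gamma_r)$, these two spaces meet in $0$.

Moreover $(\Phi\otimes\Phi)K'=\iota E_k^{(2r-2)}$, so $(e\otimes e)K'$ has rank $\rho_{r-1}$. By Lemma \ref{lem:e} (2) again, $\rho_r-\rho_{r-1}$ is the number of ordinary $g$ with $\lambda(g)\ne0$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(2)}, sufficiency]
Suppose that (\ref{eq:L}) holds. Proposition \ref{prop:rank}, Lemma \ref{lem:rho} and (\ref{eq:dim}) give
\begin{equation}\label{eq:full}
\rank Q^{(r)}\ge\rank(e\otimes e)\tK=\rho_r\ge d_r(k).
\end{equation}
By Proposition \ref{prop:control} (2), $d_r(k)\ge d_r(k_m)$ for large $m$. Now apply Proposition \ref{prop:crit}.
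\end{proof}

\subsection{The case of the quadratic character}
\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(3)}]
We fix an even class $\alpha$ modulo $p-1$. By Proposition \ref{prop:control} (1), $d_r(\kappa)$ has a maximum $d$ on the set of $\kappa\ge2r+2$ with $\kappa\equiv\alpha$. Let it be attained at $k_0$. By (\ref{eq:full}), the tensor $Q^{(r)}$ for $(k,j)=(k_0,0)$ has a nonzero $d\times d$ minor, say with rows $T_i$ and columns $T'_l$.

By Lemma \ref{lem:w} (1), the functions
\[\delta_N(s)=\det\Bigl(Z_{2r}(s)\sum_R\ta\Bigl(s,\smat{p^{N!}T_i}{R/2}{{}^tR/2}{T'_l}\Bigr)\Bigr)_{1\le i,l\le d}\]
lie in $\cI$. Here $R$ runs over the finitely many matrices for which the argument is positive semidefinite. Since $\Z_p[[X]]$ is compact, a subsequence of the $\delta_N$ converges pointwise to some $\delta\in\cI$.

Let $k\ge r$ and $k+jh\equiv\alpha$. By Proposition \ref{prop:siegel}, $\delta(k)$ is the chosen minor of $Q^{(r)}$ for $(k,j)$, multiplied by $Z_{2r}(k)^d\neq0$. In particular $\delta(k_0)\ne0$. By the Weierstrass preparation theorem, $\delta$ has finitely many zeros. For all other $k\ge r$ with $k+h\equiv\alpha$, and $j=1$, we get $\rank Q^{(r)}\ge d\ge d_r(k_m)$ for large $m$. So Proposition \ref{prop:crit} applies.
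\end{proof}

\section{Congruences uniform in the degree}
\begin{proof}[Proof of Corollary \ref{cor}]
Let $N<\kappa-1$. Since $p$ is regular, $\ta(s,T)\in\cI$, and so $\ta(\kappa,T)\equiv\ta(k,T)\bmod p^{b+1}$. Lemma \ref{lem:w} (2) in degree $\kappa-2$ gives $a_\kappa(T)\equiv\ta(\kappa,T)\bmod p^{\kappa/2}$. As $\kappa/2\ge(3^b+1)/2\ge b+1$, we obtain
\[E_\kappa^{(N)}\equiv\Theta^{(N)}\pmod{p^{b+1}},\]
and both sides are $p$-integral. This is the case $r=0$.

In general we use the notation of the proof of Proposition \ref{prop:crit}, with $\kappa$ in place of $k_m$. By the above congruence and Lemma \ref{lem:e} (1), the ordinary forms $P_{\kappa,i}$ are integral and satisfy
\[[P_{\kappa,i}]^n\equiv P_i^{(n)}\pmod{p^{b+1}}\qquad(r\le n<\kappa-r-1).\]
Let $C$ be at least the valuation of the fixed minor, and so large that $b\ge C$ implies $d_r(\kappa)\le d$. Then the $P_{\kappa,i}$ form a basis of $M_\kappa^\ord(\Gamma_r)$, and $f=\sum y_iP_{\kappa,i}$ with $v_p(y_i)\ge-C$. The form $\sum y_iP_i^{(n)}$ has the required property.
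\end{proof}

\section{Necessity of the condition on $L$-values}\label{sec:nec}
Let $p$ be regular, $j=0$ and $k\ge r+2$. We first construct convergent sequences. Take $\alpha=0$ in Subsection \ref{sub:siegel}. The pole of $L_p(1-s,1)$ gives $\ta(0,T)=0$ for $T\ne0$. So $E^{(t)}_{k_m-k}\to1$ in every degree $t$, by Lemma \ref{lem:w}. By Lemma \ref{lem:e} (1),
\begin{equation}\label{eq:seq}
e_{k_m}\bigl(F\cdot E^{(t)}_{k_m-k}\bigr)\longrightarrow eF\qquad(F\in M_k^\ord(\Gamma_t),\ t\le r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm(2)}, necessity]
Suppose that (T) holds and that one of the values (\ref{eq:L}) vanishes. Applying (\ref{eq:seq}) to cusp forms and using Lemma \ref{lem:e} (2), we get $s_t(k_m)\ge s_t(k)$ for large $m$. By Proposition \ref{prop:control} and Lemma \ref{lem:rho},
\[d:=d_r(k)\ge d_r(k_m)=\sum_{t=0}^rs_t(k_m)\ge\sum_{t=0}^rs_t(k)>\rho_r.\]
Let $F_1,\dots,F_d$ be a basis of $M_k^\ord(\Gamma_r)$, and let $f_{m,i}\to eF_i$ be the sequences (\ref{eq:seq}). For large $m$ the $f_{m,i}$ are linearly independent, so they form a basis of $M^\ord_{k_m}(\Gamma_r)$. By Theorem \ref{thm:pull} (1),
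\[Q_m^{(n)}=\sum_{i,l}u_{il}(m)\,f_{m,i}\otimes[f_{m,l}]^n\]
with a matrix $u(m)$ which does not depend on $n$.

For $n=r$, (\ref{eq:Qlim}) shows that $u(m)$ converges to a matrix $u$ with
\[\sum_{i,l}u_{il}\,eF_i\otimes eF_l=Q^{(r)}=(e\otimes e)\tK.\]
By Proposition \ref{prop:rank}, $u$ has rank $\rho_r$. By (T) the sequences $[f_{m,l}]^{2k}$ converge, and so $\rank Q^{(2k)}\le\rho_r<d$.

On the other hand, the $c(S)$ are nonzero and the $\theta_S^{(2k)}$ are linearly independent. By (\ref{eq:Q}), $\rank Q^{(2k)}$ is therefore the dimension of the span of the $e\theta_S^{(r)}$. By (T) for $n=r$, this span contains $eF_1,\dots,eF_d$. This is a contradiction.
\end{proof}

\begin{Rem}
Let $f$ be the normalized cusp form of weight $18$ for $\Gamma_1$, and let $g\in S_{14}(\Gamma_{10})$ be its Ikeda lift. By \cite{Ik},
\[L(4,g,\St)=\zeta(4)\prod_{i=1}^{10}L(18-i,f).\]
This vanishes, because the functional equation forces $L(9,f)=0$. The prime $p=17$ is regular. Modulo $17$, $f$ is the newform of weight $2$ and level $17$ \cite{Se}, so its Hecke polynomial at $p$ has a unit root $a$. The Satake parameters of $g$ can be taken as $\alpha_i=a^{-1}p^{3+i}$ $(1\le i\le10)$, and then $\alpha_0=\pm a^5$. Hence the eigenvalue $\alpha_0\prod_i(1+\alpha_i)$ of $T(p)$ is a unit. So (T) fails for $(p,r,k)=(17,10,14)$.
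\end{Rem}

\end{document}
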